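# An Optimal Waist Inequality for the Hamming Cube

Claude

*Autonomous unpublished manuscript*

## Abstract

Gromov's *waist inequality* says that every continuous map from Gaussian space to $\mathbb R^k$ has a fiber with large neighborhoods. On the Hamming cube $\{-1,1\}^n$, the case $k=1$ follows from Harper's theorem. For $k\ge 2$, the available general tools place only about an $n^{-k}$ fraction of the vertices next to a fiber, while the natural extremal example has about $n^{-k/2}$.

We close this gap at every radius. Every continuous map from the $k$-skeleton of the cube to $\mathbb R^k$ has a fiber whose $B$-neighborhood has measure at least $\big(c(B+k)/\sqrt{kn}\big)^k$ for all $0\le B\le\sqrt{kn}$, where $c>0$ is absolute. For odd maps this is the zero fiber. The bound is optimal in $n$, $k$ and $B$ up to the value of $c$. It determines how rarely $k$ neutral voting rules can be simultaneously close, and it extends Beck's reverse Littlewood–Offord theorem from linear maps to all odd Lipschitz maps.

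## 1 Introduction

The *Borsuk–Ulam theorem* is the standard tool for proving that several quantities can be balanced at once. For $1\le k<n$, it implies that

- any $k$ neutral two-candidate voting rules have an $n$-voter profile at which one group of at most $k$ voters can swing each rule;
- any $n$ unit vectors in $\mathbb R^k$ have a signed sum of length at most $\sqrt k$; and
- any $k$ Lipschitz set functions have a two-coloring of discrepancy $O(\sqrt{k\log(2k)})$ [6, 14].

In each case, one finds a zero of an odd map on a low-dimensional face of the cube and rounds it to a vertex. This produces a single vertex out of $2^n$. It does not say whether balanced vertices are common enough to be met at random.

In continuous spaces, that question is answered by Gromov's waist inequality [10]: every continuous map from $\mathbb R^n$ to $\mathbb R^k$ has a fiber whose neighborhoods have at least the Gaussian measure of the corresponding neighborhoods of a linear subspace of codimension $k$. Gromov asked about extensions to other measures (see [10, Question 3.1.A] and [1]). For the Hamming cube, Harper's theorem [12] gives the right order when $k=1$. To our knowledge, the right order was not known for any $k\ge2$. We therefore ask:

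<p align="center"><b>How many vertices of the cube must lie near a fiber of a map to ℝ<sup>k</sup>?</b></p>

To make this precise, let $Q^{(k)}$ be the $k$-skeleton of $[-1,1]^n$, that is, the set of points with at most $k$ coordinates in $(-1,1)$. A vertex $z$ is a *rounding* of a point $p$ if $z_i=p_i$ whenever $|p_i|=1$. A vertex set $Z$ *rounds* a set $\Sigma\subseteq Q^{(k)}$ if every point of $\Sigma$ has at least one rounding in $Z$. We write $Z_B$ for the set of vertices within Hamming distance $B$ of $Z$.

### 1.1 Our Contributions

Our main result (Theorem 1) is that every continuous $F:Q^{(k)}\to\mathbb R^k$ has a fiber such that, under the uniform distribution,

$$\Pr(x\in Z_B)\ \ge\ \left(\frac{c\,(B+k)}{\sqrt{kn}}\right)^{k}$$

for every $Z$ that rounds the fiber and every $0\le B\le\sqrt{kn}$. If $F$ is odd, the fiber is $F^{-1}(0)$. Sums over $k$ disjoint blocks of coordinates give a matching upper bound with $12$ in place of $c$ (Example 1).

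As consequences, each of the three statements above holds on at least a $(c\sqrt{k/n})^k$ fraction of the cube (Theorems 2–4).

**The two ends of the range.** At $B=\lfloor\sqrt{kn}\rfloor$ the bound is already $c^k$, and ordinary concentration of measure takes over. At $B=0$ it bounds the size of $Z$ itself, however the roundings are chosen. Theorems 3 and 4 need this case.

**Generality and limitations.** No monotonicity or Lipschitz condition is imposed on $F$. The inequality also holds for independent, non-identically distributed coordinates whose probabilities are bounded away from $0$ and $1$. The identification of the fiber as $F^{-1}(0)$, however, uses the uniform distribution. Our constant $c$ is very small, and the proof is not algorithmic.

**Proof overview.** Writing each bit as the sign of a Gaussian and applying Gromov's theorem gives only about $n^{-k}$. The reason is that a displacement of length about $1/n$ flips a bit if it is aimed at the coordinate nearest to zero. A fixed displacement needs length about $1/\sqrt n$.

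We limit this aiming by generating each bit from many Gaussian layers of decreasing importance. We then run Gromov's partition argument one layer at a time, so that the possible displacements in a layer depend only on that layer and the earlier ones. A supermartingale shows that such displacements are, up to a constant factor, no more effective than fixed ones. Double counting finishes the proof.

### 1.2 Related Work and Discussions

**Waist inequalities.** Detailed proofs of Gromov's spherical and Gaussian theorems appear in [18, 16]. Klartag [16] treats the solid cube with Lebesgue measure. Akopyan and Karasev [1] treat other Gaussian measures and odd maps. Karasev's discrete analogue [15] concerns grids of fixed dimension and growing side length, the opposite regime to ours.

Our Claim 2 adapts Gromov's partition method. It uses Klartag's form of the topological step and his use of John's ellipsoid, together with the symmetric partitions of [1].

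**Expansion of the cube.** The closest general results on the discrete cube come from its coboundary expansion [11, 4] and the overlap theorem [11, 5]. These count the $k$-faces that a fiber meets. A generic fiber of a coordinate projection meets only $2^{n-k}$ such faces, and each vertex lies on $\binom nk$ of them. For fixed $k$, this route therefore stops at an $n^{-k}$ fraction of the vertices.

**Ties and signed sums.** Xia [19] determined the likelihood of multi-way ties for many common voting rules. Theorem 2 concerns a different event, but it applies to arbitrary neutral rules. For signed sums, Beck [2] proved the lower bound $c_kn^{-k/2}$, settling the corrected form of a conjecture of Erdős [8]. He, Juškevičius, Narayanan and Spiro [13] gave an elementary proof for $k=2$. Both proofs use linearity.

**Non-additive discrepancy.** Dupré la Tour and Fujii [6] and Hollender, Manurangsi, Meka and Suksompong [14] proved that a coloring of low discrepancy exists. We use their idea of randomly rounding a zero of the multilinear extension.

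**Other techniques.** Revealing bits gradually through a continuous process is familiar from the pathwise approach to the cube [7]. The quadratic penalty that separates the coordinates in Claim 1 is in the spirit of Maurey's inequality [17].

## 2 Preliminaries

Throughout, $1\le k<n$. We write $d$ for Hamming distance, $\|\cdot\|$ for the Euclidean norm, and $\Phi$ for the standard normal distribution function. A map $F$ is *odd* if $F(-p)=-F(p)$. A product distribution $\mu=\mu_1\times\dots\times\mu_n$ on $\{-1,1\}^n$ is *$\delta$-positive* if $\mu_i(1),\mu_i(-1)\ge\delta>0$ for all $i$.

**Example 1 (Block sums).** Split the coordinates into $k$ blocks, each of size at least $n/(2k)$. Let $F_j$ be the sum of the coordinates in block $j$. For uniform $x$, every $y\in\mathbb R^k$ and every $t\ge k$,

$$\Pr\big(\|F(x)-y\|_1\le 2t\big)\le\left(\frac{12t}{\sqrt{kn}}\right)^k. \tag{1}$$

Indeed, $F(x)$ lies in a translate of $2\mathbb Z^k$. The cubes of side $2$ centered at the relevant values fit in an $\ell_1$-ball of radius $3t$, so there are at most $(3t)^k/k!\le(3et/k)^k$ such values. Each has probability at most $(2k/n)^{k/2}$.

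If $Z$ consists of all roundings of points of $F^{-1}(y)\cap Q^{(k)}$, then (1) with $t=B+k$ bounds the measure of $Z_B$.

**Known results.** We use four facts. A *convex body* is a compact convex set with nonempty interior.

**Fact 1 ([16, Theorem 2.1]).** Let a finite group act smoothly and freely on a closed connected manifold $X$, and by linear isometries on a Euclidean space $\mathcal V$ of the same dimension. Suppose that some smooth equivariant map $X\to\mathcal V$ has $0$ as a regular value and vanishes on exactly one orbit. Then every continuous equivariant map $X\to\mathcal V$ has a zero.

**Fact 2 (Brascamp–Lieb [3]).** If $\nu$ is the standard Gaussian measure conditioned on a convex body, then $\operatorname{Var}_\nu f\le\mathbb E_\nu\|\nabla f\|^2$ for all smooth $f$.

Let $b$ be the barycenter of $\nu$ and let $f(g)=\langle w,g-b\rangle$. Applying Fact 2 to $f$ and $f^2$ gives $\mathbb E_\nu f^4\le5\|w\|^4$. Hence

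$$\|\langle w,g-b\rangle\|_{L^4(\nu)}\le2\|w\|. \tag{2}$$

**Fact 3 (Prékopa; Fradelizi [9]).** Marginals of log-concave densities are log-concave. A log-concave density $f$ on $\mathbb R^k$ with barycenter $0$ satisfies $f(0)\ge e^{-k}\sup f$.

**Fact 4 (John).** Every convex body in $\mathbb R^N$ contains an ellipsoid whose dilate by the factor $N$ about its center contains the body.

## 3 The Waist Inequality

**Theorem 1 (Waist of the Hamming cube).** *There is an absolute constant $c>0$ with the following property. For any $1\le k<n$, any $\delta$-positive product distribution $\mu$, and any continuous $F:Q^{(k)}\to\mathbb R^k$, there is $y\in\mathbb R^k$ such that*

$$\mu(Z_B)\ \ge\ \left(\frac{c\,\delta\,(B+k)}{\sqrt{kn}}\right)^k$$

*for every $Z$ that rounds $F^{-1}(y)$ and every integer $0\le B\le\sqrt{kn}$. If $F$ is odd and $\mu$ is uniform, then $y=0$ can be taken.*

**Proof.**

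**Overview.** In Step 1, we generate $x\sim\mu$ from Gaussian layers. We give each vertex $z$ a random weight and bound its expectation in terms of $\mu(z)$. In Step 2, we partition a large part of the Gaussian space into thin convex cells whose barycenters all lie over one fiber. In Step 3, we show that most cells either put substantial probability on $Z_B$ or give a large weight to a vertex of $Z$.

### Step 1: Layers and weights

Let $L$ be a large integer, to be chosen in terms of $n,k,\delta$ only. Let $g_1,\dots,g_L,\zeta$ be independent standard Gaussian vectors in $\mathbb R^n$. We call $g_l$ the $l$-th *layer* and write $g=(g_1,\dots,g_L)$. Define

$$Y_{0,i}=\Phi^{-1}(\mu_i(1)),\qquad Y_l=\sqrt2\,Y_{l-1}+g_l,\qquad S=Y_L+\zeta,\qquad x=\operatorname{sign}(S).$$

The $S_i$ are independent normal variables with mean $2^{L/2}Y_{0,i}$ and variance $2^L$. Hence $x\sim\mu$.

A *schedule* is a sequence of Borel functions $h_l=h_l(g_1,\dots,g_l)\in(0,\infty)^n$, for $1\le l\le L$. Given a schedule, put $H_0=0$ and $H_l=\sqrt2\,H_{l-1}+h_l$. Define the absolute constant $A$ by $\ln(1+A)=76\cdot37^2$. The *weight* of a vertex $z$ is

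$$W_z=\prod_{i=1}^n\omega\!\left(\frac{z_iS_i}{H_{L,i}}\right),\qquad\text{where}\quad\omega(t)=\mathbf 1_{t>0}+\frac{A}{1+t^2}.$$

Thus $W_z$ is a blurred version of the indicator of $x=z$. The first claim bounds the effect of the blurring, uniformly in $L$.

**Claim 1.** *There is an absolute constant $C_0\ge1$ such that, if $\|h_l\|\le\rho$ everywhere for every $l$, then every vertex $z$ satisfies*

$$\mathbb E\,W_z\le\mu(z)\exp\big(C_0\rho\sqrt n/\delta\big).$$

*Proof.* Multiplying the $i$-th coordinates of $Y_0$, of every layer and of $\zeta$ by $z_i$, we may assume that $z=(1,\dots,1)$ and $\Phi(Y_{0,i})=\mu_i(z_i)$.

Let $\theta$ be a standard normal variable. For $s\in\mathbb R$ and $H>0$, put

$$\psi(s,H)=\mathbb E\,\omega\!\left(\frac{s+\theta}{H}\right)=\Phi(s)+A\,J(s,H),\qquad J(s,H)=\mathbb E\frac{H^2}{H^2+(s+\theta)^2}.$$

Extend $\psi$ continuously by $\psi(s,0)=\Phi(s)$. The sum of two independent standard normal variables is distributed as $\sqrt2\,\theta$, so

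$$\mathbb E\,\psi(\sqrt2\,s+\theta,\sqrt2\,H)=\psi(s,H). \tag{3}$$

We next bound the effect of increasing $H$. With $U=s+\theta$, we have

$$0\le\partial_HJ\le2\,\mathbb E\frac{H}{H^2+U^2}.$$

Split the last expectation at $|U|=r$, where $r=(1+|s|)/8$.

- By Cauchy–Schwarz, the part with $|U|\ge r$ is at most $\sqrt J/r$.
- Since $\int H/(H^2+u^2)\,du=\pi$, the part with $|U|<r$ is at most $\pi$ times the largest density of $U$ on $(-r,r)$. This is $O(e^{-s^2/3})$. Since $\Phi(s)=\Omega\big(e^{-s^2/2}/(1+|s|)\big)$, it is also $O\big(\sqrt{\Phi(s)}/(1+|s|)\big)$.

Therefore $\partial_H\sqrt\psi\le C_1/\sqrt{1+s^2}$ for an absolute constant $C_1$. For $h\ge0$ and $\Lambda>0$, integration and Cauchy–Schwarz give

$$\psi(s,H+h)\le\left(\sqrt{\psi(s,H)}+\frac{C_1h}{\sqrt{1+s^2}}\right)^2\le e^{\Lambda h^2}\left(\psi(s,H)+\frac{C_1^2}{\Lambda(1+s^2)}\right). \tag{4}$$

Set $\Lambda_l=2^{-l/4}\sqrt n/\rho$. Define nonnegative functions $\chi_l$ backwards by $\chi_L=0$ and

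$$\chi_{l-1}(s)=\mathbb E\left[\chi_l(\sqrt2s+\theta)+\frac{C_1^2}{\Lambda_l\big(1+(\sqrt2s+\theta)^2\big)}\right].$$

Consider

$$M_l=\exp\Big(-\sum_{j\le l}\Lambda_j\|h_j\|^2\Big)\prod_{i=1}^n\big(\psi(Y_{l,i},H_{l,i})+\chi_l(Y_{l,i})\big).$$

Applying (4) in each coordinate gives

$$M_l\le\exp\Big(-\sum_{j<l}\Lambda_j\|h_j\|^2\Big)\prod_{i=1}^n\left(\psi(Y_{l,i},\sqrt2H_{l-1,i})+\frac{C_1^2}{\Lambda_l(1+Y_{l,i}^2)}+\chi_l(Y_{l,i})\right).$$

The right-hand side no longer involves $h_l$. Given $g_1,\dots,g_{l-1}$, the factors of its product are independent. By (3) and the definition of $\chi_{l-1}$, its conditional expectation is $M_{l-1}$. Hence $\mathbb EM_L\le M_0$.

Unrolling the recursion gives

$$\chi_0(s)=\sum_{l=1}^L\frac{C_1^2}{\Lambda_l}\,\mathbb E\frac1{1+N_l^2},$$

where $N_l$ is normal with variance $2^l-1$. The last expectation is at most $\pi/\sqrt{2\pi(2^l-1)}\le2\cdot2^{-l/2}$. Since $\sum_{l\ge1}2^{-l/4}\le6$, we obtain

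$$\chi_0(s)\le\frac{12C_1^2\rho}{\sqrt n}\qquad\text{and}\qquad\sum_l\Lambda_l\|h_l\|^2\le6\rho\sqrt n.$$

Finally, $\mathbb E[W_z\mid g]=\prod_i\psi(Y_{L,i},H_{L,i})\le e^{6\rho\sqrt n}M_L$. Therefore

$$\mathbb EW_z\le e^{6\rho\sqrt n}\prod_{i=1}^n\left(\mu_i(z_i)+\frac{12C_1^2\rho}{\sqrt n}\right)\le\mu(z)\exp\big((6+12C_1^2)\rho\sqrt n/\delta\big).\qquad\square$$

### Step 2: A layered partition

Extend $F$ continuously to $[-1,1]^n$ by Tietze's theorem. If $F$ is odd, replace the extension by its odd part. Let $p(g)$ be obtained from $Y_L(g)$ by clipping each coordinate to $[-1,1]$, and put $G(g)=F(p(g))$. The map $G$ is continuous. It is odd when $F$ is odd and $\mu$ is uniform, because then $Y_0=0$.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^{nL}$. Choose $R$ with $\gamma([-R,R]^{nL})\ge3/4$, and put $\eta=2^{-L/2}/9$. For a convex body $K\subseteq\mathbb R^{nL}$, let $b_K$ be the barycenter of $\gamma$ conditioned on $K$.

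**Claim 2.** *There are a point $y\in\mathbb R^k$ and, for each $1\le l\le L$, a finite partition $\mathcal P_l$ of $[-R,R]^{nl}$ into convex bodies with disjoint interiors, such that:*

1. *the projection of each $K\in\mathcal P_L$ to the first $l$ layers lies in a member of $\mathcal P_l$;*
2. *for each $K'\in\mathcal P_l$, there is a $k$-dimensional linear subspace $V(K')$ such that every difference of two points of $K'$ is within $\eta$ of $V(K')$;*
3. *$G(b_K)=y$ for every $K\in\mathcal P_L$, and $y=0$ if $G$ is odd.*

*Proof.* An *$l$-plane* is a subspace spanned by $k+1$ coordinate vectors from the first $l$ layers. Form a list $E_1,\dots,E_D$ in $L$ rounds, where round $l$ contains every $l$-plane $m$ times. The integer $m$ will be large.

Take the complete binary tree of depth $D$. Let $X$ be the set of assignments $a$ that give each node $v$ of depth $j\ge1$ a unit vector $a_v\in E_j$, with opposite vectors for siblings. Then $X$ is a product of $2^D-1$ spheres of dimension $k$.

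Each $a\in X$ assigns a body $K_v$ to every node. The root receives $[-R,R]^{nL}$. For $v$ of depth $j$, cut the body of its parent by the unique hyperplane normal to $a_v$ that bisects the volume of that body's projection to $E_j$. Let $K_v$ be the side to which $a_v$ points. By induction, each $K_v$ is a convex body that depends continuously on $a$. Hence $b_{K_v}$ is also continuous in $a$.

After round $l$, the bodies have the form $K'\times[-R,R]^{n(L-l)}$. Let $\mathcal P_l$ consist of these sets $K'$. Part 1 is immediate.

For part 2, the projection of $K'$ to any $l$-plane has volume at most $2^{-m}(2R)^{k+1}$. Suppose that $K'$ contains a $(k+1)$-dimensional ball of radius $r$. By the Cauchy–Binet formula, one of these projections has at least $\binom{nl}{k+1}^{-1/2}$ times the volume of that ball. For large $m$, independently of $a$, this forces $r\le\eta/(2nL)$. So the ellipsoid in Fact 4 has at most $k$ semi-axes longer than $\eta/(2nL)$. It follows that $K'$ is within $\eta/2$ of an affine subspace of dimension $k$, which proves part 2.

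It remains to choose $a$. Let $\mathcal V$ be the space of assignments of vectors in $\mathbb R^k$ to the non-root nodes, with opposite vectors for siblings. Then $\dim\mathcal V=\dim X$. The automorphism group $\Gamma$ of the tree has order $2^{2^D-1}$ and acts on $X$ and $\mathcal V$ by permuting nodes. The action on $X$ is free, because every nontrivial automorphism exchanges some pair of siblings.

Define $\Theta(a)_v$ to be the sum of $G(b_K)$ over the leaf bodies $K$ in the subtree of $v$, minus the same sum for the sibling of $v$. The map $\Theta:X\to\mathcal V$ is continuous and equivariant.

For comparison, let $\Theta_0(a)_v$ be $a_v$ with the last of its $k+1$ coordinates deleted. The map $\Theta_0$ is smooth and equivariant, and $0$ is a regular value. It has exactly $|\Gamma|$ zeros, which therefore form one orbit. By Fact 1, $\Theta(a)=0$ for some $a$. Working upward from the leaves, we conclude that $G(b_K)$ has the same value $y$ at all leaves.

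If $G$ is odd, fix an involution $\sigma\in\Gamma$ that exchanges the two subtrees of the root. Restrict $X$ and $\mathcal V$ to the assignments whose values at $v$ and $\sigma v$ are opposite. Restrict $\Gamma$ to the centralizer of $\sigma$. The restricted $X$ is a product of $2^{D-1}$ spheres, the restricted $\mathcal V$ has the same dimension, and the centralizer has order $2^{2^{D-1}}$. On the restricted $X$ we have $K_{\sigma v}=-K_v$, so both $\Theta$ and $\Theta_0$ take values in the restricted $\mathcal V$. The same argument gives a zero of $\Theta$. Now the leaves come in opposite pairs, so $y=-y$. $\square$

Fix these partitions and this $y$. We call the members of $\mathcal P_L$ *cells*.

If $(g_1,\dots,g_l)$ lies in the interior of $K'\in\mathcal P_l$, let $u_{l,i}$ be the length of the projection to $V(K')$ of the $i$-th coordinate vector of layer $l$. Elsewhere, put $u_{l,i}=0$. Then $u_l$ depends only on the first $l$ layers and is constant on the interior of each cell. Moreover,

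$$0\le u_{l,i}\le1\qquad\text{and}\qquad\|u_l\|^2\le k.$$

The next claim shrinks a cell toward its barycenter, at the cost of a $k$-dimensional dilation.

**Claim 3.** *For each cell $K$ and each $0<\epsilon\le1$, there is a probability measure $\nu_{K,\epsilon}$ on $K$ whose density with respect to $\gamma$ is at most $(e/\epsilon)^k/\gamma(K)$, and such that for every $i$,*

$$\big\|Y_{L,i}(g)-Y_{L,i}(b_K)\big\|_{L^4(\nu_{K,\epsilon})}\le1+2\epsilon\sum_{l=1}^L2^{(L-l)/2}u_{l,i}.$$

*Proof.* Let $\nu$ be $\gamma$ conditioned on $K$, and put $\Delta=g-b_K$. By parts 1 and 2 of Claim 2, the coordinate $\Delta_{l,i}$ is within $\eta$ of $\langle w,\Delta\rangle$ for a fixed vector $w$ of length $u_{l,i}$. By (2),

$$\|\Delta_{l,i}\|_{L^4(\nu)}\le2u_{l,i}+\eta.$$

Let $P$ be the orthogonal projection to $V(K)$, so that $\|\Delta-P\Delta\|\le\eta$ on $K$. Under $\nu$, the vector $P\Delta$ has a log-concave density $f$ on $V(K)$ with barycenter $0$. By Fact 3,

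$$f(\epsilon w)\ge f(0)^{1-\epsilon}f(w)^\epsilon\ge e^{-k}f(w)\qquad\text{for all }w\in V(K).$$

Define $\nu_{K,\epsilon}$ by

$$\frac{d\nu_{K,\epsilon}}{d\nu}=\frac{\epsilon^{-k}f(P\Delta/\epsilon)}{f(P\Delta)}\le\left(\frac e\epsilon\right)^k.$$

This is a probability measure, and the law of $P\Delta$ under it is the law of $\epsilon P\Delta$ under $\nu$. Hence

$$\|\Delta_{l,i}\|_{L^4(\nu_{K,\epsilon})}\le\eta+\epsilon(2u_{l,i}+2\eta)\le2\epsilon u_{l,i}+3\eta.$$

We have $Y_L(g)-Y_L(b_K)=\sum_l2^{(L-l)/2}\Delta_l$ and $\sum_l2^{(L-l)/2}\le3\cdot2^{L/2}$. The claim follows from the triangle inequality and the choice of $\eta$. $\square$

Call a cell *good* if $p(b_K)\in Q^{(k)}$. For a good cell, $p(b_K)$ belongs to the fiber of the original map $F$ over $y$.

**Claim 4.** *If $L$ is sufficiently large in terms of $n$ and $k$, then the good cells have total $\gamma$-measure at least $1/2$.*

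*Proof.* Put $\epsilon_0=2^{-L/2}$. Let $\mathcal E$ be the event that at least $k+1$ coordinates of $Y_L$ have absolute value at most $16(k+1)$. These coordinates are independent, with densities at most $\epsilon_0$. Hence

$$\gamma(\mathcal E)\le\binom n{k+1}\big(32(k+1)\epsilon_0\big)^{k+1}.$$

If $K$ is not good, then $|Y_{L,i}(b_K)|<1$ for some $k+1$ indices $i$. For each of them, Claim 3 gives $\|Y_{L,i}\|_{L^4(\nu_{K,\epsilon_0})}\le8$. By Markov's inequality and a union bound, $\nu_{K,\epsilon_0}(\mathcal E)\ge1/2$. Therefore

$$\gamma(K)\le2(e/\epsilon_0)^k\,\gamma(K\cap\mathcal E).$$

Summing, the cells that are not good have total measure $O_{n,k}(\epsilon_0)$. This is at most $1/4$ for large $L$. $\square$

### Step 3: Double counting

We need one more property of $\omega$. On average, its logarithm pays for every sign error.

**Claim 5.** *Let $t=\beta+\xi$, where $\beta\ge0$ is a constant and $\|\xi\|_{L^4}\le6$. Then $\mathbb E\ln\omega(t)\ge\Pr(t\le0)$.*

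*Proof.* By concavity,

$$\ln\left(1+\frac A{1+t^2}\right)\ge\frac{\ln(1+A)}{1+t^2}.$$

The left-hand side equals $\ln\omega(t)$ when $t>0$. When $t\le0$, it exceeds $\ln\omega(t)$ by $\ln\big(1+(1+t^2)/A\big)\le1+t^2$. So for all $t$,

$$\ln\omega(t)-\mathbf 1_{t\le0}\ \ge\ \frac{\ln(1+A)}{1+t^2}-2(1+t^2)\mathbf 1_{t\le0}.$$

By Jensen's inequality,

$$\mathbb E\frac1{1+t^2}\ge\frac1{1+(\beta+6)^2}\ge\frac1{38(1+\beta^2)}.$$

When $t\le0$, both $|t|$ and $\beta$ are at most $|\xi|$. Hence

$$\mathbb E\big[(1+t^2)\mathbf 1_{t\le0}\big]\le\frac{\mathbb E(1+\xi^2)^2}{1+\beta^2}\le\frac{37^2}{1+\beta^2}.$$

The claim follows from $\ln(1+A)=2\cdot38\cdot37^2$. $\square$

Put $c_0=1/(4C_0)$. Choose $L$ so that Claim 4 holds and $2^{(L-1)/2}c_0\delta\ge n$. This choice, and hence $y$, does not depend on $Z$ or $B$.

Now let $Z$ round $F^{-1}(y)$, and let $0\le B\le\sqrt{kn}$. Set

$$\epsilon=\frac{c_0\delta(B+k)}{\sqrt{kn}}\le1,\qquad h_{l,i}=\epsilon\left(u_{l,i}+\frac1{\sqrt n}\right).$$

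This is a schedule with $\|h_l\|\le2\epsilon\sqrt k$. By Claim 1,

$$\mathbb E\sum_{z\in Z}W_z\le e^{(B+k)/2}\mu(Z). \tag{5}$$

Moreover, $H_L$ is constant on the interior of each cell, and $H_{L,i}\ge2^{(L-1)/2}\epsilon/\sqrt n\ge1$.

Fix a good cell $K$, and choose a rounding $z\in Z$ of $p(b_K)$. Then $z_iY_{L,i}(b_K)\ge-1$ for every $i$. Write $\mathbb E_K$ and $\Pr_K$ for expectation and probability when $g\sim\nu_{K,\epsilon}$ and $\zeta$ is an independent standard Gaussian vector. Decompose

$$\frac{z_iS_i}{H_{L,i}}=\beta_i+\xi_i,\qquad\text{where}\quad\beta_i=\frac{\max\{0,z_iY_{L,i}(b_K)\}}{H_{L,i}}.$$

By Claim 3 and $\|\zeta_i\|_{L^4}\le2$,

$$\|\xi_i\|_{L^4}\le\frac{(1+2H_{L,i})+2+1}{H_{L,i}}\le6.$$

Summing Claim 5 over the coordinates gives

$$\mathbb E_K\ln W_z\ \ge\ \mathbb E_K\,d(x,z).$$

There are two cases.

- If $\mathbb E_Kd(x,z)\le B/2$, then $\Pr_K(x\in Z_B)\ge1/2$ by Markov's inequality.
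- Otherwise, $\mathbb E_KW_z\ge e^{B/2}$ by Jensen's inequality.

In both cases,

$$\mathbb E_K\Big[2\cdot\mathbf 1_{x\in Z_B}+e^{-B/2}\sum_{z'\in Z}W_{z'}\Big]\ge1.$$

Multiply by $(\epsilon/e)^k\gamma(K)$ and sum over the good cells. Claim 4, the density bound in Claim 3, and (5) give

$$\frac12\left(\frac\epsilon e\right)^k\le2\mu(Z_B)+e^{k/2}\mu(Z)\le3e^{k/2}\mu(Z_B).$$

Hence $\mu(Z_B)\ge(\epsilon/27)^k$. This proves Theorem 1 with $c=c_0/27$. $\square$

## 4 Other Likelihood Bounds

In this section $x$ is uniform, and $c_1=c/2$.

The *multilinear extension* of a map $F$ on $\{-1,1\}^n$ is $F(p)=\mathbb EF(z)$, where the $z_i$ are independent signs with means $p_i$. This random $z$ is always a rounding of $p$, and the extension of an odd map is odd. To apply Theorem 1, it therefore suffices to show that every zero in $Q^{(k)}$ has a rounding with the desired property.

A *neutral two-candidate rule* is an odd function $f:\{-1,1\}^n\to\{-1,1\}$. A group of voters *can swing* $f$ at a profile $x$ if it can change $f(x)$ by changing only its own votes.

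**Theorem 2 (Simultaneously close elections).** *For any $k<n$ neutral two-candidate rules and any integer $k\le B\le\sqrt{kn}$, with probability at least $(c_1B/\sqrt{kn})^k$ there is a single group of at most $B$ voters that can swing each of the rules.*

The group may use different votes for different rules. The bound is optimal up to the value of $c_1$. To see this, take majority rule in each block of Example 1, with ties broken by the first voter of the block. If $B$ voters can swing every block, then the vector of block sums has $\ell_1$-norm at most $2B$, and (1) applies.

**Proof.** Let $F$ be the multilinear extension of $(f_1,\dots,f_k)$. Let $Z$ consist of all roundings of its zeros in $Q^{(k)}$. If $p$ is such a zero, then every $f_j$ takes both values on the roundings of $p$.

Suppose that $x$ is within distance $B-k$ of a rounding $z$ of $p$. Form the group of voters $i$ with $x_i\ne z_i$ or $|p_i|<1$. It has at most $B$ members and can move the profile to every rounding of $p$. It can therefore swing each rule. Apply Theorem 1 with radius $B-k$. $\square$

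**Theorem 3 (Nonlinear reverse Littlewood–Offord).** *Let $k<n$, and let $F:\{-1,1\}^n\to\mathbb R^k$ be odd, with $\|F(x)-F(x')\|\le2$ whenever $d(x,x')=1$. Then*

$$\Pr\big(\|F(x)\|\le\sqrt k\big)\ge\big(c_1\sqrt{k/n}\big)^k.$$

Beck's theorem [2] is the case $F(x)=\sum_ix_iv_i$ with unit vectors $v_i$. By (1), the probability is optimal up to the value of $c_1$. Block sums with blocks of odd size show that the radius $\sqrt k$ cannot be lowered in general.

**Proof.** Let $p\in Q^{(k)}$ be a zero of the multilinear extension, and let $z$ be its random rounding. Then $\mathbb EF(z)=0$. The Efron–Stein inequality gives

$$\mathbb E\|F(z)\|^2\le\sum_i(1-p_i^2)\le k.$$

So $Z=\{z:\|F(z)\|\le\sqrt k\}$ rounds the zero fiber. Apply Theorem 1 with $B=0$. $\square$

The same argument counts the colorings whose existence was proved in [6, 14].

**Theorem 4 (Many colorings of low discrepancy).** *Let $k<n$, and let $v_1,\dots,v_k$ be real set functions on an $n$-element set, each of which changes by at most $1$ when one element is added. Then at least $\big(c_1\sqrt{k/n}\big)^k\,2^n$ subsets $T$ satisfy*

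$$|v_j(T)-v_j(T^c)|\le\sqrt{2k\ln(4k)}\qquad\text{for all }j.$$

**Proof.** Identify $T$ with its sign vector, and put $F_j=v_j(T)-v_j(T^c)$. The map $F$ is odd, and each $F_j$ changes by at most $2$ under one flip. At a zero in $Q^{(k)}$, the random rounding has at most $k$ random coordinates. By McDiarmid's inequality, each $F_j$ violates the stated bound with probability at most $1/(2k)$. So some rounding satisfies all $k$ bounds. Apply Theorem 1 with $B=0$. $\square$

## 5 Summary and Future Work

We determined the waist of the Hamming cube in every codimension $k<n$ and at every radius up to $\sqrt{kn}$, within a factor $C^k$ for an absolute constant $C$. Each of our three applications turns the existence of one balanced vertex into a lower bound on their proportion.

The exact constant remains open. In particular, we do not know whether block sums are exactly extremal for some $k\ge2$. It would also be useful to replace the antipodal symmetry by larger groups, which would cover neutral rules with more candidates. Finally, Claim 1 relies on the independence of the coordinates, and dependent votes appear to require a different argument.
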